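\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\bf Ground states of closed strings in anti-de Sitter space:
minimality and orbital stability of the folded spinning string}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study classical closed strings in the product of anti-de Sitter space and a compact manifold, such as $\AdS_5\times S^5$. The folded spinning string of Gubser--Klebanov--Polyakov and Frolov--Tseytlin is commonly taken to have the least energy for given spin $S$ and internal momentum $J$. We prove this in every dimension and for all values of $S$ and $J$, with no symmetry or finite-gap assumption on the competitors. We also show that the minimizer is unique up to symmetries and orbitally stable in the energy space. The proof rests on a sum rule with nonnegative terms for the generating function of the higher conserved charges. For two large equal spins in $\AdS_5$, we determine the least energy up to a doubly logarithmic error.
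\end{abstract}

\section{Introduction}

We consider the equations of a closed relativistic string in conformal coordinates,
\begin{equation}\label{NG}
\nabla_\tau U_\tau=\nabla_sU_s,\qquad \langle U_\tau\pm U_s,U_\tau\pm U_s\rangle=0,
\end{equation}
where $U=(X,Y)$ is periodic in $s$ and takes values in $\AdS_{d+1}\times N$, $d\ge2$. Here $\AdS_{d+1}$ is the universal cover of the quadric
$$
\langle X,X\rangle:=-X_{-1}^2-X_0^2+X_1^2+\dots+X_d^2=-1,
$$
and $N$ is a compact Riemannian manifold with a Killing field $Z$ such that $\max|Z|=1$. We set $z_0=X_{-1}+iX_0$ and $z_1=X_1+iX_2$, so that $t=\arg z_0$ is the global time. In the main example, $\AdS_5\times S^5$, the energies of strings describe scaling dimensions in planar $\mathcal N=4$ Yang--Mills theory at strong coupling \cite{GKP}.

Strings develop cusps, so we work with rough data. A {\em state} is a Lipschitz closed curve $(X,Y)$ in $\AdS_{d+1}\times N$, parameterized by $\sigma\in\R/2\pi\mathbb Z$, together with a bounded measurable vector field $(V,W)$ along it, such that
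\begin{equation}\label{causal}
(V\pm X',\,W\pm Y')\ \text{ are future causal or zero, for almost every }\sigma.
\end{equation}
Since the curve closes in the universal cover, $z_0$ has winding number zero. Writing $\oint$ for the {\em mean value} over $\sigma$, we define the charges
$$
Q_{\mu\nu}=\oint(X_\mu V_\nu-X_\nu V_\mu),\qquad E=Q_{-1,0},\qquad S=Q_{1,2},\qquad J=\oint\langle Z,W\rangle .
$$
Thus $E$ is the energy, $S$ the spin and $J$ the internal momentum, for a string of tension $1/2\pi$. If $U$ solves (\ref{NG}), any Lipschitz curve $(\tau(\sigma),s(\sigma))$ with $|\tau'|\le s'$ that goes once around the worldsheet defines a state, with $(V,W)=s'U_\tau+\tau'U_s$. We call it a {\em slice} of $U$. All slices of a solution have the same charges.

A state is {\em at rest} if the boost charges $Q_{-1,j}$ and $Q_{0,j}$ vanish for $1\le j\le d$. This removes the orbital part of the angular momentum. It is only a choice of frame whenever $V$ is timelike on a set of positive measure: the energy is then a proper function on the space of frames $SO(2,d)/S(O(2)\times O(d))$, and the boost charges vanish at its minimum.

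For $\omega>1$ and $0\le w<1$, let $\rho_*$ be the periodic solution of
\begin{equation}\label{profile}
\rho''=-(\omega^2-1)\sinh\rho\cosh\rho,\qquad \rho'^2=1-w^2-(\omega^2-1)\sinh^2\rho,
\end{equation}
with minimal period $T_*$ and maximum $\rho_0$. The {\em folded string} is the solution of (\ref{NG}) given, for $s\in\R/T_*\mathbb Z$, by
\begin{equation}\label{folded}
z_0=\cosh\rho_*(s)\,e^{i\tau},\quad z_1=\sinh\rho_*(s)\,e^{i(\omega\tau+\varphi_0)},\quad X_3=\dots=X_d=0,\quad Y=e^{w\tau Z}y_0 .
\end{equation}
The angle $\varphi_0$ and the point $y_0$ are arbitrary, except that $|Z(y_0)|=1$ if $w>0$. This doubled segment rotates rigidly and is at rest. It was found for $w=0$ in \cite{dVE,GKP}, and for $w>0$ in \cite{FT1}. Every pair $S>0$, $J\ge0$ is realized by some $(\omega,w)$ (Lemma~\ref{lem-folded}), and we denote the corresponding energy by $\mathcal E(S,J)$.

Frolov and Tseytlin \cite{FT2} raised the problem of finding the classical strings of least energy for prescribed angular momenta. In flat space, the bound $E^2\ge2S$ is classical and follows from the linearity of the equations \cite{Scherk}. In anti-de Sitter space, the folded string is identified in \cite{GKP} with the leading Regge trajectory, and it is routinely used as the ground state for given $(S,J)$; see for instance \cite{TT,EGST}. The evidence is of three kinds. Its small fluctuations have been computed \cite{FT1,BDFPT}. It has less energy than other explicit solutions, such as spiky strings \cite{Kr,Do,TT}. For $J=0$, it has been obtained by a Lagrange multiplier computation in a restricted class of configurations \cite{FGL}. We know of no earlier comparison with all strings, and of no nonlinear stability result.

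Our approach uses the integrability of the problem. The Lax pair is due to Zakharov and Mikhailov \cite{ZM}. The associated quasi-momentum, which generates the higher conserved charges, was studied by Kazakov and Zarembo \cite{KZ}, who expressed $E$, $S$ and $J$ through its spectral density for finite-gap strings in $\AdS_3\times S^1$. Characterizing special solutions as minimizers of conserved quantities goes back to Lax \cite{Lax}. Our use of spectral identities with terms of one sign follows ideas developed for Jacobi matrices in \cite{DKS} and for multisolitons in \cite{KV}.

The first result is a lower bound for a combination of the charges. Let
\begin{equation}\label{ell}
\ell(\omega,w)=\frac2\pi\int_0^{\rho_0}\sqrt{1-w^2-(\omega^2-1)\sinh^2\rho}\,\dd\rho .
\end{equation}
This is the value of $E-\omega S-wJ$ on the folded string (\ref{folded}).

\begin{proposition}\label{prop-main}
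For every state at rest with $S>0$ and every $w\in[0,1)$, there exists $\omega>1$ such that $E-\omega S-w|J|\ge\ell(\omega,w)$.
\end{proposition}

\begin{remark}
The multiplier $\omega$ must depend on the state, because for fixed $\omega$ the left-hand side tends to zero on strings that shrink to a point. We read $\omega$ off the position of the first spectral gaps of the Lax operator.
\end{remark}

From this bound and its equality case we obtain the main result.

\begin{theorem}\label{thm-main}
Let $S>0$ and $J\ge0$. Exactly one pair $(\omega,w)$ gives a folded string with these charges. Every state at rest with spin $S$ and internal momentum $J$ satisfies
$$
E\ge\mathcal E(S,J),
$$
and equality holds if and only if the state is a slice of (\ref{folded}) for some $\varphi_0$ and $y_0$.
\end{theorem}

\begin{remark}
Nothing is assumed about the other angular momenta. In $\AdS_5\times S^5$, the theorem solves the problem of \cite{FT2} for the charges $(S_1,S_2,J_1,J_2,J_3)=(S,0,J,0,0)$. The proof also gives $E\ge\mathcal E(S,0)$ whatever the value of $J$. By the asymptotics in \cite{GKP}, every closed string at rest with $S\ge1$ therefore satisfies $E-S\ge\frac1\pi\log S-C$, with a universal constant $C$.
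\end{remark}

We do not determine the exact minimum when further charges are nonzero. For two equal spins in $\AdS_5$, Tirziu and Tseytlin \cite[(1.12)]{TT} found a string with three arcs for which $E-2S_1=\frac3{2\pi}\log S_1+O(1)$ as $S_1\to\infty$, and proposed that it has the least energy. Our next result confirms this at the logarithmic order.

\begin{proposition}\label{prop-two}
Let $d=4$, and assume that the charges $Q_{\mu\nu}$, $\mu<\nu$, vanish except for $E$, $S_1=Q_{1,2}\ge0$ and $S_2=Q_{3,4}\ge0$. Then $\mathcal T=E-S_1-S_2$ is nonnegative and
$$
3S_1S_2(S_1+S_2)\le8\,\mathcal T^3e^{2\pi\mathcal T}.
$$
In particular, $\mathcal T\ge\frac3{2\pi}(\log S_1-\log\log S_1)-C$ if $S_1=S_2\ge3$.
\end{proposition}

Our last result concerns stability. Call a state {\em synchronous} if the time $t$ and the energy density $X_{-1}V_0-X_0V_{-1}$ do not depend on $\sigma$. On a smooth worldsheet with $U_\tau\pm U_s\ne0$, each closed level curve of $t$ is a synchronous slice after reparameterization. We embed $N$ isometrically in a Euclidean space, and measure distances between states with the $H^1$ norm of $(X,Y)$ and the $L^2$ norm of $(V,W)$.

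\begin{theorem}\label{thm-stab}
Fix $S>0$ and $J\ge0$, and let $\mathcal O$ be the set of synchronous slices of the folded strings with these charges. For every $\epsilon>0$ there exists $\delta>0$ with the following property. Let $(u(t))_{t\in I}$ be a family of synchronous states whose charges do not depend on $t$, for example the constant-time slices of a solution of (\ref{NG}). If $\operatorname{dist}(u(t_0),\mathcal O)\le\delta$ for some $t_0\in I$, then
$$
\operatorname{dist}(u(t),\mathcal O)\le\epsilon\qquad\text{for all }t\in I .
$$
\end{theorem}

\begin{remark}
The number $\delta$ does not depend on $I$. Since only conservation of the charges is used, the theorem applies to any continuation through singularities that preserves them.
\end{remark}

The paper proceeds as follows. Section~\ref{sec-red} reduces the problem to $\AdS_3$, and Section~\ref{sec-p} constructs the quasi-momentum of an arbitrary state. Proposition~\ref{prop-main} is proved in Section~\ref{sec-sum}, Theorem~\ref{thm-main} in Section~\ref{sec-eq}, Proposition~\ref{prop-two} in Section~\ref{sec-two}, and Theorem~\ref{thm-stab} in Section~\ref{sec-stab}. Appendix~\ref{app} collects the formulas for folded strings.

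\section{Reduction to three dimensions}\label{sec-red}

For a causal vector $u$ we write $|u|=\sqrt{-\langle u,u\rangle}$. Split $X=(h\xi,X^\perp)$, where $X^\perp=(X_3,\dots,X_d)$, $h=\sqrt{1+|X^\perp|^2}$ and $\xi\in\AdS_3$. If $\tilde u$ is the image of a tangent vector $u$ under the map $X\mapsto\xi$, then
\begin{equation}\label{warp}
\langle u,u\rangle=h^2\langle\tilde u,\tilde u\rangle+|u^\perp|^2-h^{-2}(X^\perp\!\cdot u^\perp)^2\ge h^2\langle\tilde u,\tilde u\rangle+h^{-2}|u^\perp|^2 .
\end{equation}
Hence $\tilde u$ is future causal when $u$ is, and $h|\tilde u|\ge|u|$.

\begin{lemma}\label{lem-red}
Given a state, set $\hat V=h^2\tilde V$. Then $(\xi,\hat V)$ is a state in $\AdS_3$ with the same charges $Q_{\mu\nu}$ for $\mu,\nu\le2$, and
$$
|J|\le\Lambda:=\frac12\oint\bigl(|\hat V+\xi'|+|\hat V-\xi'|\bigr).
$$
\end{lemma}

\begin{proof}
The charges agree because the first four components of $V$ are $h\tilde V$ plus a multiple of $\xi$. The vectors
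\begin{equation}\label{mix}
\hat V\pm\xi'=\tfrac{h^2+1}2(\tilde V\pm\xi')+\tfrac{h^2-1}2(\tilde V\mp\xi')
\end{equation}
are future causal. The reverse triangle inequality, (\ref{warp}) and (\ref{causal}) give
\begin{align}
\sum_\pm|\hat V\pm\xi'|&\ge h^2\sum_\pm|\tilde V\pm\xi'|\ge h\sum_\pm|V\pm X'|\nonumber\\
&\ge h\sum_\pm|W\pm Y'|\ge2h|W|\ge2|\langle Z,W\rangle| .\label{chain}
\end{align}
Taking the mean value completes the proof.
\end{proof}

We identify the quadric in $\R^{2,2}$ with $SU(1,1)$. Now letting $z_0,z_1$ denote the complex coordinates of $\xi$, we set
$$
g=\begin{pmatrix}z_0&z_1\\ \bar z_1&\bar z_0\end{pmatrix},\qquad
D=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
The metric is $-\det$. An element $u\in\mathfrak{su}(1,1)$ is future causal exactly when the Hermitian matrix $H_u=-iuD$ is nonnegative, and then $|u|^2=\det u$. The matrices
$$
A=\tfrac12g^{-1}(\hat V+g'),\qquad B=\tfrac12g^{-1}(\hat V-g')
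$$
are future causal. They satisfy $g^{-1}g'=A-B$ and $\Lambda=\oint(|A|+|B|)$. For a state at rest, computing the entries of $g^{-1}\hat V$ and $\hat Vg^{-1}$ gives
\begin{equation}\label{moments}
\oint(A+B)=i(E+S)D,\qquad\oint g(A+B)g^{-1}=i(E-S)D .
\end{equation}
In Sections \ref{sec-p}--\ref{sec-eq} the state is at rest and $S>0$. Then $A+B\not\equiv0$, and (\ref{moments}) shows that $E\pm S>0$.

\section{The quasi-momentum of a state}\label{sec-p}

For $x\in\C\setminus\{\pm1\}$, let $\Psi(\sigma,x)$ solve
\begin{equation}\label{lax}
\Psi'=\Psi L,\qquad L=\frac A{1-x}-\frac B{1+x},\qquad\Psi(0,x)=I .
\end{equation}
Put $M(x)=\Psi(2\pi,x)$ and $\Delta=\frac12\operatorname{tr}M$. These are holomorphic in $x$, with $\det M=1$, and $\Psi\in SU(1,1)$ for real $x$. Since $\Psi(\sigma,0)=g(0)^{-1}g(\sigma)$, we find from (\ref{moments})
\begin{equation}\label{Mexp}
\begin{aligned}
M(x)&=I+2\pi i(E-S)\,x\,g(0)^{-1}Dg(0)+O(x^2),&&x\to0,\\
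M(x)&=I-2\pi i(E+S)\,x^{-1}D+O(x^{-2}),&&x\to\infty .
\end{aligned}
\end{equation}
The next lemma extends the moment formulas of \cite{KZ} to arbitrary states. Its proof adapts standard arguments of Floquet theory \cite{MO,JM}.

\begin{lemma}\label{lem-p}
There is a finite positive measure $\mu$, compactly supported in $\R\setminus\{0\}$, such that the function $p(x)=\int(r-x)^{-1}\dd\mu(r)$ satisfies, for $\Im x>0$,
\begin{equation}\label{pbound}
\cos p=\Delta,\qquad|p(x)|\le C\bigl(|x-1|^{-1}+|x+1|^{-1}\bigr).
\end{equation}
Moreover $\mu(\{-1,1\})\ge2\pi\Lambda$, and
\begin{equation}\label{mumom}
\int\dd\mu=2\pi(E+S),\qquad\int\frac{\dd\mu}r=0,\qquad\int\frac{\dd\mu}{r^2}=2\pi(E-S).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Im x>0$. For a row vector $\psi$ set $[\psi]=\psi D\psi^*=|\psi_1|^2-|\psi_2|^2$. If $\psi'=\psi L$, then
\begin{equation}\label{form}
[\psi]'=-2\Im x\;\psi\Bigl(\frac{H_A}{|1-x|^2}+\frac{H_B}{|1+x|^2}\Bigr)\psi^*\le0 .
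\end{equation}
For $\psi\ne0$ the decrease over a period is strict. Otherwise $\psi H_A=\psi H_B=0$ almost everywhere, so that $\psi$ is constant, which contradicts $\oint(H_A+H_B)=(E+S)I$. A Floquet solution with multiplier $\lambda$ thus satisfies $(|\lambda|^2-1)[\psi]<0$ everywhere. Hence $M$ has exactly one eigenvalue $\lambda$ in the open unit disk. The corresponding solution has $[\psi]>0$, and the other Floquet solution $\chi$ has $[\chi]<0$.

Define
$$
p(x)=-i\int_0^{2\pi}\frac{\psi_1'}{\psi_1}\dd\sigma=-i\int_0^{2\pi}\Bigl(L_{11}+\frac{\psi_2}{\psi_1}L_{21}\Bigr)\dd\sigma .
$$
This function is holomorphic, and $e^{ip}=\lambda$ gives $\Im p>0$ and $\cos p=\Delta$. The bound in (\ref{pbound}) follows from $|\psi_2|<|\psi_1|$.

By (\ref{Mexp}), $\lambda$ extends holomorphically to neighborhoods of $0$ and $\infty$. So does $p$, and it is real on the real axis there because $|\Delta|\le1$. Clearly $p(\infty)=0$. To compute $p(0)$, normalize $\psi_1(0)=1$. As $x\to0$, the function $\psi_1$ is uniformly close to the loop $\Psi_{11}(\sigma,0)+\psi_2(0)\Psi_{21}(\sigma,0)$. We have $|\psi_2(0)|<1$ and $|\Psi_{11}|^2-|\Psi_{21}|^2=1$ at $x=0$. This loop therefore stays away from zero, uniformly in $\psi_2(0)$, and has the winding number of $\Psi_{11}(\cdot,0)$. The latter equals the winding number of $z_0$, so $p(0)=0$. Now (\ref{Mexp}) and $\Im p>0$ give
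$$
p=2\pi(E-S)x+O(x^2)\ \text{ at }0,\qquad p=-2\pi(E+S)x^{-1}+O(x^{-2})\ \text{ at }\infty .
$$
The Herglotz representation of $p$ yields $\mu$ and (\ref{mumom}).

Finally, let $u$ be future causal, with diagonal entries $\pm i\kappa$ and off-diagonal entries $v,\bar v$. The reverse Cauchy--Schwarz inequality in $\R^{1,1}$ gives
$$
\psi H_u\psi^*\ge\kappa(|\psi_1|^2+|\psi_2|^2)-2|v||\psi_1||\psi_2|\ge|u|\,[\psi].
$$
Dividing (\ref{form}) by $[\psi]$ and integrating over a period, we obtain
$$
\Im p(x)\ge2\pi\Im x\Bigl(\frac{\oint|A|}{|1-x|^2}+\frac{\oint|B|}{|1+x|^2}\Bigr).
$$
Since $\mu(\{\pm1\})=\lim_{\epsilon\downarrow0}\epsilon\Im p(\pm1+i\epsilon)$, this proves $\mu(\{-1,1\})\ge2\pi\Lambda$.
\end{proof}

\begin{lemma}\label{lem-gaps}
The function $p$ extends continuously to $\R\setminus\{\pm1\}$, where $\mu$ has density $\Im p/\pi$. There exist $b_+,b_-\ge1$, not both equal to $1$, such that $\operatorname{supp}\mu\subset[-b_-,b_+]$ and
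$$
\Re p\le-\pi\ \text{ on }(1,b_+),\qquad\Re p\ge\pi\ \text{ on }(-b_-,-1).
$$
\end{lemma}

\begin{proof}
Near a real point $r\ne\pm1$ the function $p$ is bounded. Its cluster set at $r$ is connected and lies in the discrete set $\cos^{-1}\Delta(r)$, so it is a point. This gives the continuous extension, and the density follows by Stieltjes inversion.

Where $|\Delta|<1$, the function $p$ is real analytic and increasing, because $\Im p>0$ above the axis. Where $|\Delta|>1$, the function $\Re p$ is a locally constant multiple of $\pi$. The remaining points are isolated. Thus $\Re p$ is nondecreasing on $(1,\infty)$, and it increases strictly to $0$ near $+\infty$. Let $b_+=\inf\{r>1:\Re p(r)>-\pi\}$. For $r>b_+$ we have $-\pi<\Re p(r)<0$, which forces $\Im p(r)=0$. The number $b_-$ is defined in the same way. If $b_+=b_-=1$, then $\int r^{-2}\dd\mu\ge\int\dd\mu$, contrary to (\ref{mumom}) and $S>0$.
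\end{proof}

\section{A sum rule with nonnegative terms}\label{sec-sum}

Here we prove Proposition~\ref{prop-main} by integrating a suitable weight against $\mu$. The weight is built from a quartic polynomial adapted to $b_\pm$.

\begin{lemma}\label{lem-quartic}
For every $w\in[0,1)$ there exist $c>1$, $q\in\R$ and $1\le\alpha_\pm\le\beta_\pm$ such that
\begin{align}
\Pi(x)&:=(x-\alpha_+)(x-\beta_+)(x+\alpha_-)(x+\beta_-)\nonumber\\
&\phantom{:}=(x^2-c)^2-(1-w^2)(c-1)^2x^2+q\,x(x^2-1).\label{quartic}
\end{align}
For each sign, $\beta_\pm\ge b_\pm$, with equality whenever $\alpha_\pm<\beta_\pm$.
\end{lemma}

\begin{proof}
The map $k(y)=(1+y)/(1-y)$ is increasing from $[0,1)$ onto $[1,\infty)$. Write $b_\pm=k(y_\pm)$. For $\theta\in(0,1)$ set
$$
\eta_\pm=\max(\theta,y_\pm),\qquad\zeta_\pm=\theta^2/\eta_\pm,\qquad\alpha_\pm=k(\zeta_\pm),\qquad\beta_\pm=k(\eta_\pm).
$$
Since $\zeta_\pm\le\theta$, these numbers extend continuously to $\theta=0$. They have the ordering properties stated in the lemma. A direct computation gives
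$$
\Pi(1)=\Pi(-1)=\frac{16\,\theta^2}{\prod_\pm(1-\zeta_\pm)(1-\eta_\pm)} .
$$
Put $c=\sqrt{\Pi(0)}$. Then $c>1$ for all $\theta\in[0,1)$, because $b_\pm$ are not both $1$. The continuous function $\sqrt{\Pi(1)}/(c-1)$ vanishes at $\theta=0$. It equals $1$ for $\theta\ge\max y_\pm$, where $\Pi=(x^2-c)^2$. Choose $\theta$ so that it equals $w$. Then $\Pi$ and $(x^2-c)^2-(1-w^2)(c-1)^2x^2$ are monic quartics that agree at $0$ and $\pm1$. Their difference is a multiple of $x(x^2-1)$.
\end{proof}

Let $\Gamma=[-\beta_-,-\alpha_-]\cup[\alpha_+,\beta_+]$. Let $R$ be the square root of $\Pi$ that is holomorphic off $\Gamma$ and behaves like $x^2$ at infinity, so that $R(0)=-c$. Our weight is
$$
\Phi(x)=-R(x)/x^2 .
$$
Its boundary values from the upper half-plane satisfy $\Phi>0$ on $(-\alpha_-,\alpha_+)\setminus\{0\}$, $\Phi(\pm1)=w(c-1)$, and $\Phi(r)=-i\sgn(r)|R(r)|/r^2$ on $\Gamma$. Cauchy's formula gives, with a real constant $c_1$,
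\begin{equation}\label{cauchy}
\Phi(x)=-1+\frac c{x^2}+\frac{c_1}x-\frac1\pi\int_\Gamma\frac{\sgn(r)|R(r)|}{r^2}\,\frac{\dd r}{r-x} .
\end{equation}
We set
$$
\omega=\frac{c+1}{c-1},\qquad I=\int_\Gamma\frac{|R(r)|}{r^2}\dd r .
$$
The next lemma shows that the asymmetric term in (\ref{quartic}) can only increase $I$. Passing to the imaginary axis is the device used classically for Puiseux's inequality on the spherical pendulum.

\begin{lemma}\label{lem-I}
We have $I\ge2\pi(c-1)\,\ell(\omega,w)$, with equality if and only if $q=0$.
\end{lemma}

\begin{proof}
For $y>0$,
$$
\Pi(iy)=(y^2+c)^2+(1-w^2)(c-1)^2y^2-iq\,y(y^2+1)
$$
has positive real part, so $-\Phi(iy)=\sqrt{\Pi(iy)}/y^2$ with the principal square root. Take the real part of (\ref{cauchy}) at $x=iy$ and integrate in $y$. Since $\int_0^\infty|r|(r^2+y^2)^{-1}\dd y=\pi/2$, we obtain
$$
I=2\int_0^\infty\frac{\Re\sqrt{\Pi(iy)}-y^2-c}{y^2}\dd y .
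$$
The polynomial (\ref{quartic}) with the same $c,w$ and with $q=0$ also has four real roots, two of each sign, so the same formula holds for its integral $I_0$. If $\Re\zeta>0$, then $\Re\sqrt\zeta\ge\sqrt{\Re\zeta}$, with equality only for real $\zeta$. Hence $I\ge I_0$, with equality only for $q=0$.

For $q=0$ and $r=\pm\sqrt c\,e^\rho$, we have
$$
-\frac{\Pi(r)}{r^2}=(c-1)^2\bigl(1-w^2-(\omega^2-1)\sinh^2\rho\bigr),
$$
because $(c-1)^2(\omega^2-1)=4c$. Comparing with (\ref{ell}) gives $I_0=2\pi(c-1)\ell(\omega,w)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Evaluate the real part of (\ref{cauchy}) at $x=r+i\epsilon$, integrate against $\mu$, and let $\epsilon\downarrow0$. By Fubini's theorem and (\ref{mumom}),
$$
\int\Re\Phi\dd\mu=2\pi\bigl[(c-1)E-(c+1)S\bigr]+\frac1\pi\int_\Gamma\frac{\sgn(r)|R(r)|}{r^2}\Re p(r)\dd r .
$$
The limit in the last term is justified by (\ref{pbound}) and dominated convergence: if $\Gamma$ contains $\pm1$, then $|R(r)|\le C|r\mp1|^{1/2}$. By Lemmas \ref{lem-gaps} and \ref{lem-quartic}, $-\sgn(r)\Re p(r)\ge\pi$ almost everywhere on $\Gamma$. Rearranging, we arrive at the sum rule
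\begin{align}
2\pi(c-1)&\bigl[E-\omega S-w\Lambda-\ell(\omega,w)\bigr]\nonumber\\
={}&\int_{\R\setminus\{\pm1\}}\Re\Phi\dd\mu+\frac1\pi\int_\Gamma\frac{|R|}{r^2}\bigl(|\Re p|-\pi\bigr)\dd r\nonumber\\
&+w(c-1)\bigl[\mu(\{-1,1\})-2\pi\Lambda\bigr]+\bigl[I-2\pi(c-1)\ell(\omega,w)\bigr].\label{sumrule}
\end{align}
The first term on the right is nonnegative because $\mu$ is supported in $[-\beta_-,\beta_+]$, where $\Re\Phi\ge0$. The second is nonnegative by the bound on $\Re p$, and the last two by Lemmas \ref{lem-p} and \ref{lem-I}. Since $\Lambda\ge|J|$, the proposition follows.
\end{proof}

\section{Identification of the minimizers}\label{sec-eq}

We now prove Theorem~\ref{thm-main}. By Lemma~\ref{lem-folded}, we can fix $(\omega,w)$ such that the folded string has charges $S$ and $J$. Let $E_*$ be its energy. For a state at rest with the same $S$ and $J$, the sum rule with this $w$ provides some $\omega'>1$, and Lemma~\ref{lem-folded} gives
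\begin{equation}\label{final}
E-wJ\ge E-w\Lambda\ge\omega'S+\ell(\omega',w)\ge\omega S+\ell(\omega,w)=E_*-wJ .
\end{equation}
Hence $E\ge E_*$. Slices of the folded string attain this value.

For the rest of the section we assume that $E=E_*$. Then $\omega'=\omega$, and all four terms on the right of (\ref{sumrule}) vanish. Thus $q=0$ and $\Gamma=[-\beta,-\alpha]\cup[\alpha,\beta]$ with $1\le\alpha<\beta$. Moreover, $p$ is real on $\R\setminus(\Gamma\cup\{\pm1\})$, and $\Re p(r)=-\pi\sgn r$ inside $\Gamma$. We also have $\Im p>0$ inside $\Gamma$. Indeed, by reflection, $\Im p$ extends across each of the two open intervals as an even, nonnegative harmonic function, which cannot have an interior zero.

\begin{lemma}\label{lem-K}
There is a polynomial $K=K_0+xK_1+x^2K_2$, with Lipschitz coefficients $K_j(\sigma)\in\mathfrak{su}(1,1)$, such that
$$
K'=[K,L],\qquad\det K=\Pi,\qquad K_0=ic\,g^{-1}Dg,\qquad K_2=-iD,
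$$
and $K(x)$ is future causal for $x\in[-\alpha,\alpha]$.
\end{lemma}

\begin{proof}
For $\Im x>0$ set
$$
M_\sigma=\Psi(\sigma,x)^{-1}M(x)\Psi(\sigma,x),\qquad G=\frac{M_\sigma-\Delta}{i\sin p},\qquad K=-iRG .
$$
Then $K'=[K,L]$ and $\det K=R^2$. The Floquet solutions from the proof of Lemma~\ref{lem-p} satisfy $\psi G=\psi$ and $\chi G=-\chi$. Fix $\sigma$ and a row vector $v\ne0$, and decompose $v=a\psi(\sigma)+b\chi(\sigma)$. The function $f(x)=vGDv^*$ satisfies
$$
\Re f=|a|^2[\psi]-|b|^2[\chi]>0 .
$$

We determine $f$ from its argument, as in the theory of reflectionless operators \cite{Craig}. For real $x\ne\pm1$, the matrix $M_\sigma-\Delta$ lies in $\mathfrak{su}(1,1)$, so $f\sin p$ is real. Hence $f$ is real, and therefore positive, almost everywhere on $\R\setminus\Gamma$. Inside $\Gamma$, $\sin p$ is imaginary and nonzero. There the Herglotz function $if$ is real analytic, hence strictly increasing. Each component of $\Gamma$ therefore contains a point $\gamma_j$, possibly an endpoint, such that $\arg f=\pi/2$ to its left and $\arg f=-\pi/2$ to its right within that component.

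The function $f_0=(x-\gamma_1)(x-\gamma_2)/R$ has the same boundary argument almost everywhere. The bounded harmonic function $\arg(f/f_0)$ thus vanishes, and $Rf$ is a quadratic polynomial. By polarization, so is $K$. Its values lie in $\mathfrak{su}(1,1)$ for almost every $x\in\R\setminus\Gamma$, hence so do its coefficients. They are Lipschitz in $\sigma$ because they are determined by the values of $K$ at three nonreal points.

On $(-\alpha,\alpha)$ we have $R<0$ and $GD\ge0$ almost everywhere, so $H_K=-RGD\ge0$. Finally, (\ref{Mexp}) gives $G(0)=g^{-1}Dg$ and $G(\infty)=D$, which determines $K_0$ and $K_2$.
\end{proof}

\begin{lemma}\label{lem-slice}
The state $(\xi,\hat V)$ is a slice of the $\AdS_3$ component of (\ref{folded}), and $\Lambda=J$.
\end{lemma}

\begin{proof}
Since $K'$ has no poles at $x=\pm1$, we have $[K(1),A]=[K(-1),B]=0$ almost everywhere. The matrices $K(\pm1)$ are nonzero. Indeed, their determinant is positive if $w>0$, and $\pm1$ are simple zeros of $\det K$ if $w=0$. The centralizer of a nonzero element of $\mathfrak{su}(1,1)$ is the line it spans. Hence $A=m_+K(1)$ and $B=m_-K(-1)$, with bounded functions $m_\pm\ge0$.

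Define $\tau$ and $s$, up to additive constants, by $\tau'=(c-1)(m_+-m_-)$ and $s'=(c-1)(m_++m_-)$. The relation $g^{-1}g'=A-B$ and the coefficient of $x$ in $K'=[K,L]$ become
\begin{equation}\label{ode}
\begin{aligned}
(c-1)\,g^{-1}g'&=\tau'(K_0+K_2)+s'K_1,\\
(c-1)\,K_1'&=s'[K_0,K_2]+\tau'[K_1,K_2].
\end{aligned}
\end{equation}
In view of the formulas for $K_0$ and $K_2$, this is a closed system of differential equations for $(g,K_1)$, whose solution is determined by its value at $\sigma=0$.

Let $P=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. The point with coordinates $z_0=\cosh\rho\,e^{it}$ and $z_1=\sinh\rho\,e^{i\varphi}$ is
$$
g=e^{i(t+\varphi)D/2}e^{\rho P}\,\Omega,\qquad\Omega=e^{i(t-\varphi)D/2}.
$$
At this point,
$$
\Omega K_0\Omega^{-1}=ic(\cosh2\rho\,D+\sinh2\rho\,DP),\qquad\Omega[K_0,K_2]\Omega^{-1}=-2c\sinh2\rho\,P .
$$
Using $(c-1)(\omega-1)=2$ and $(c-1)(\omega+1)=2c$, one checks from (\ref{profile}) that
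\begin{equation}\label{explicit}
t=\tau,\quad\varphi=\omega\tau+\varphi_0,\quad\rho=\rho_*(s),\quad K_1=(c-1)\rho_*'(s)\,\Omega^{-1}P\Omega
\end{equation}
solves (\ref{ode}).

It remains to match the data at $\sigma=0$. Since $q=0$, the odd coefficients of $\det K$ vanish, so $K_1$ is orthogonal to $K_0$ and $K_2$. If $\rho\ne0$, this forces $K_1=(c-1)\nu\,\Omega^{-1}P\Omega$ for some $\nu\in\R$. If $\rho=0$, the same holds after a suitable choice of the free angle $\varphi$. The identity $\det K(1)=w^2(c-1)^2$ reads $\nu^2=1-w^2-(\omega^2-1)\sinh^2\rho$. We can therefore choose $\tau(0)$, $s(0)$ and $\varphi_0$ so that (\ref{explicit}) holds at $\sigma=0$, and hence for all $\sigma$.

Let $X_*(\tau,s)$ be the $\AdS_3$ component of (\ref{folded}). We have shown that
$$
\xi=X_*(\tau,s),\qquad\hat V=g(A+B)=s'\partial_\tau X_*+\tau'\partial_sX_*,\qquad|\tau'|\le s' .
$$
Since $t$ is periodic, so is $\tau$. The spin equals $\frac\omega{2\pi}\int_{s(0)}^{s(2\pi)}\sinh^2\rho_*\dd s$. By the choice of $(\omega,w)$, it also equals the same integral over one period. Hence $s(2\pi)-s(0)=T_*$. Finally, $|\hat V\pm\xi'|=w(s'\pm\tau')$, so that $\Lambda=wT_*/2\pi=J$.
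\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-main}]
Since $\Lambda=J$, all inequalities in (\ref{chain}) are equalities almost everywhere, and $\langle Z,W\rangle=ws'$.

We claim that $h=1$ at almost every point where $s'>0$. For $w>0$ this follows from the last equality in (\ref{chain}). Let $w=0$, and suppose that $h>1$ and $s'>0$. By (\ref{mix}), both null vectors $\hat V\pm\xi'$ are combinations, with positive coefficients, of the future causal vectors $\tilde V\pm\xi'$, which are not both zero. They are therefore nonzero and parallel. Since they equal $(s'\pm\tau')(\partial_\tau\pm\partial_s)X_*$, we get $\rho_*'(s)=0$. But $s'=0$ almost everywhere on each level set of $s$, so the claim follows.

Where $s'=0$ we have $\tilde V=\xi'=0$, and (\ref{warp}) with (\ref{causal}) gives $V=X'=0$ and $W=Y'=0$. Thus $(X^\perp)'=0$ almost everywhere, and $X^\perp\equiv0$. Equality in (\ref{chain}) now gives $V^\perp=0$ and $W\pm Y'=w(s'\pm\tau')Z$, with $|Z|=1$ where $ws'>0$. So $Y=e^{w\tau Z}y_0$, with $|Z(y_0)|=1$ if $w>0$, and the state is a slice of (\ref{folded}).

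Suppose that two pairs $(\omega,w)$ give the same charges. Applying what we have proved to each of them, we see that the energies agree and that every slice of one string is a slice of the other. On a slice with constant $\tau$, the field $(V,W)$ is proportional to $\partial_t+\omega\partial_\varphi+wZ$. The two pairs therefore coincide.
\end{proof}

\section{A lower bound for two spins}\label{sec-two}

The proof of Proposition~\ref{prop-two} is independent of the sum rule. We write $X$ as $z=(z_0,z_1,z_2)\in\C^3$, with $z_2=X_3+iX_4$, and use the Hermitian form $(y,z)=-y_0\bar z_0+y_1\bar z_1+y_2\bar z_2$. Decompose
$$
V=i\kappa z+v,\qquad z'=i\kappa_1z+v_1,\qquad(v,z)=(v_1,z)=0,
$$
with $\kappa,\kappa_1$ real. The form is positive on the orthogonal complement of $z$, and (\ref{causal}) gives $|v\pm v_1|\le\kappa\pm\kappa_1$. Hence $|v|\le\kappa$ and $|v_1|\le\kappa$. Also $\oint\kappa=\mathcal T$, so $\mathcal T\ge0$.

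Consider the endomorphisms of $\C^3$ given by
$$
F(\sigma)y=-\tfrac1{2i}\bigl((y,z)V-(y,V)z\bigr)=-\kappa(y,z)z-\tfrac1{2i}\bigl((y,z)v-(y,v)z\bigr).
$$
The entries of $\oint F$ are linear combinations of the charges, and the hypothesis gives $\oint F=\operatorname{diag}(E,-S_1,-S_2)$.

For each $\sigma$, the formula $\|y\|_\sigma^2=(y,y)+2|(y,z)|^2$ defines a Hilbert norm on $\C^3$. For this norm, $F(\sigma)$ has trace norm at most $\kappa+|v|\le2\kappa$. Moreover,
$$
\bigl|\partial_\sigma\|y\|_\sigma^2\bigr|\le4|(y,v_1)|\,|(y,z)|\le2|v_1|\,\|y\|_\sigma^2 .
$$
The norms at two points therefore differ by a factor at most $\exp\int\kappa\dd\sigma$, the integral being taken over either arc joining them. Three points cut the circle into three arcs, so
$$
\bigl|\operatorname{tr}F(\sigma_1)F(\sigma_2)F(\sigma_3)\bigr|\le8\,\kappa(\sigma_1)\kappa(\sigma_2)\kappa(\sigma_3)\,e^{2\pi\mathcal T}.
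$$
Averaging over the three points gives $E^3-S_1^3-S_2^3\le8\mathcal T^3e^{2\pi\mathcal T}$. Since $E\ge S_1+S_2$, the left-hand side is at least $3S_1S_2(S_1+S_2)$.

For $S_1=S_2\ge3$, the last assertion is immediate if $\mathcal T\ge\log S_1$. Otherwise it follows by taking logarithms. \qed

\section{Proof of orbital stability}\label{sec-stab}

We deduce Theorem~\ref{thm-stab} from Theorem~\ref{thm-main} by compactness, in the manner of \cite{CL}. The charges are constant on the bounded set $\mathcal O$, and uniformly continuous near it. If the theorem fails, there are therefore synchronous states $u_n$ whose charges converge to those of the folded string, while $\operatorname{dist}(u_n,\mathcal O)\ge\epsilon$. Time translations preserve the distance, the set $\mathcal O$ and the convergence of the charges, so we may assume that $t=0$ on each $u_n$.

Let $x_n,v_n\in\R^d$ be the spatial parts of $X_n,V_n$. Then
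$$
X_n=\bigl(\sqrt{1+|x_n|^2},\,0,\,x_n\bigr),\qquad(V_n)_0=\frac{E_n}{\sqrt{1+|x_n|^2}},
$$
and $(V_n)_{-1}$ is determined by tangency. Condition (\ref{causal}) reads
\begin{equation}\label{sync}
\gamma_{x_n}(v_n\pm x_n')+|W_n\pm Y_n'|^2\le\frac{E_n^2}{1+|x_n|^2},\qquad\gamma_x(y)=|y|^2-\frac{(x\cdot y)^2}{1+|x|^2} .
\end{equation}
Since $\gamma_x(y)\ge|y|^2/(1+|x|^2)$, the functions $x_n'$, $v_n$, $Y_n'$ and $W_n$ are bounded by $E_n$.

The curves $x_n$ are bounded too. Otherwise, along a subsequence, $x_n/\sqrt{1+|x_n|^2}$ converges uniformly to a constant unit vector. The boost charges
$$
(Q_{0,j})_{1\le j\le d}=-E_n\oint\frac{x_n}{\sqrt{1+|x_n|^2}}
$$
then converge in norm to $\mathcal E(S,J)>0$, whereas they tend to zero.

Passing to a subsequence, $(x_n,Y_n)$ converges uniformly and $(x_n',Y_n',v_n,W_n)$ converges weakly in $L^2$. The inequality (\ref{sync}) is convex in the latter variables, and the charges are linear in the velocities. The limit $u$ is therefore a synchronous state at rest, with charges $\mathcal E(S,J)$, $S$ and $J$. By Theorem~\ref{thm-main}, $u\in\mathcal O$.

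A slice of a solution satisfies (\ref{sync}) with equality. Consequently, for the Hilbert norm defined by integrating $\gamma_x(\cdot)+|\cdot|^2$ along the limit curve $x$, the upper limit of the norms of $(v_n\pm x_n',W_n\pm Y_n')$ does not exceed the norm of their weak limit. The convergence is thus strong. Hence $u_n\to u$ in $H^1\times L^2$, which contradicts $\operatorname{dist}(u_n,\mathcal O)\ge\epsilon$. \qed

\appendix

\section{Explicit formulas for the folded strings}\label{app}

On the slice $\tau=0$ of (\ref{folded}), the boost charges are multiples of $\int_0^{T_*}\sinh\rho_*\cosh\rho_*\dd s$, which vanishes by (\ref{profile}). The remaining nonzero charges are
$$
E_*=\frac1{2\pi}\int_0^{T_*}\cosh^2\rho_*\dd s,\qquad S_*=\frac\omega{2\pi}\int_0^{T_*}\sinh^2\rho_*\dd s,\qquad J_*=\frac{wT_*}{2\pi}.
$$
Set $m=\sqrt{\omega^2-1}$ and $r=\sinh\rho_0=\sqrt{1-w^2}/m$. The substitution $\sinh\rho_*=r\sin\theta$ gives
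\begin{equation}\label{SJ}
S_*=\frac{2\omega}{\pi m}\int_0^{\pi/2}\frac{r^2\sin^2\theta\dd\theta}{\sqrt{1+r^2\sin^2\theta}},\qquad
J_*=\frac{2w}{\pi m}\int_0^{\pi/2}\frac{\dd\theta}{\sqrt{1+r^2\sin^2\theta}} .
\end{equation}

\begin{lemma}\label{lem-folded}
We have $E_*-\omega S_*-wJ_*=\ell(\omega,w)$. The function $\omega'\mapsto\omega'S_*(\omega,w)+\ell(\omega',w)$ attains its minimum on $(1,\infty)$ at $\omega'=\omega$, and only there. The map $(\omega,w)\mapsto(S_*,J_*)$ is onto $(0,\infty)\times[0,\infty)$.
\end{lemma}

\begin{proof}
By (\ref{profile}), $E_*-\omega S_*-wJ_*=\frac1{2\pi}\int_0^{T_*}\rho_*'^2\dd s=\ell$. Differentiating (\ref{ell}) gives $\partial_\omega\ell=-S_*$. For fixed $w$, both $\omega/m$ and $r$ decrease with $\omega$. By (\ref{SJ}), $S_*$ decreases strictly from $\infty$ to $0$. This proves the second assertion.

It also shows that, for fixed $S>0$, the equation $S_*(\omega,w)=S$ defines $\omega$ as a continuous function of $w\in[0,1)$. Along this curve, $J_*=0$ at $w=0$. As $w\to1$, the bound $S\le\omega(1-w^2)/(2m^3)$ forces $m\to0$. The first formula in (\ref{SJ}) then forces $r\to0$, and the second gives $J_*\to\infty$. By continuity, $J_*$ takes every value in $[0,\infty)$.
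\end{proof}

\end{document}
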